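\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\restriction}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ang}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Short proofs in the spectral theory of Borel pmp graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
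We give short, self-contained proofs of the five main theorems of Higgins, Spaas, and Tenenbaum on bounded-degree Borel pmp graphs. The characterization of approximate bipartiteness and Hoffman's bound follow from direct estimates on test functions. Wilf's bound and the $2n+1$ bound follow from one recoloring lemma, which yields measurable colorings rather than approximate ones. Finally, three test functions show that on a nonatomic space the Brouwer--Haemers inequality implies the strict measurable Tutte condition, with constant $1-\frac{4}{3d}$ in degree $d$.
\end{abstract}

\maketitle

\section{Introduction}

Descriptive combinatorics asks which theorems about finite graphs survive when the graph is infinite and the coloring or matching is required to be measurable. For a bounded-degree Borel graph $\G$ that preserves a probability measure $\mu$ on its vertex set $X$, one source of answers is the spectrum of the \emph{adjacency operator} and the \emph{Laplacian operator} on $L^2(X)$,
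\[
(Tf)(x)=\sum_{y\sim x}f(y),\qquad (Lf)(x)=\deg(x)f(x)-(Tf)(x).
\]
Conley and Kechris \cite{CK13} used spectral methods to bound chromatic numbers of Schreier graphs. Higgins, Spaas, and Tenenbaum \cite{HST26} developed the general theory, and Higgins, Spaas, and Torelli \cite{HSTo26} have since extended it.

The main results of \cite{HST26} are the five theorems displayed in its introduction. We reprove all five, in the same order, without using any result of that paper. The largest simplification is for Theorem~\ref{main:tutte}. Throughout, $\G$ is a bounded-degree Borel pmp graph on a standard probability space $(X,\mu)$, and $m(T)$ and $M(T)$ are the least and greatest points of the spectrum $\sigma(T)$. The remaining definitions are given in the body of the paper.

The first theorem concerns bipartiteness.

\begin{main}\label{main:bip}
\leavevmode
\begin{enumerate}
\item If $\G$ is approximately measurably bipartite, then $\sigma(T)=-\sigma(T)$.
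\item If $\G$ is ergodic and $d$-regular with spectral gap, and $-d\in\sigma(T)$, then $\G$ is approximately measurably bipartite.
\end{enumerate}
\end{main}

As in \cite{HST26} and in the finite case, we change signs on one side of the bipartition for (1) and color by the sign of a test function for (2). The savings are in the estimates. In (1), a single dominating function controls the whole error. In (2), the proofs in \cite{HST26,HSTo26} use Perron--Frobenius theory to perturb a sequence of approximate eigenfunctions. We bound the set of badly colored vertices directly by the quadratic form of $d+T$, a form familiar from Trevisan's work on finite graphs \cite{Tre12}.

Next come two upper bounds. They are proved in \cite{HST26} for the approximate measurable chromatic number $\chi^{\ap}_\mu$, and we obtain them for the measurable chromatic number $\chi_\mu\geq\chi_\mu^{\ap}$. The first is a version of Wilf's theorem \cite{Wil67}.

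\begin{main}\label{main:wilf}
$\chi_\mu(\G)\leq\lfloor M(T)\rfloor+1$.
\end{main}

\begin{main}\label{main:functions}
If $\G$ is generated by $n$ bounded-to-one Borel functions, then $\chi_\mu(\G)\leq 2n+1$.
\end{main}

The proofs in \cite{HST26}, including the variant due to Bernshteyn recorded there, peel off layers of low degree and then list-color finitely many layers in reverse order. We use a single rule: an uncolored vertex takes a color and erases it from its neighbors. A fixed weight, given by a geometric series, shows that this process converges.

Convergence by a potential and the Borel--Cantelli lemma is a known method; see Conley and Tamuz \cite{CT21} and Bernshteyn and Conley \cite{BC21}. Theorem~\ref{main:functions} is also known in stronger forms. Pelayo G\'omez \cite{PG26} proved it for arbitrary Borel functions and measures, Bernshteyn, Hou, Shinko, and Weilacher \cite{BHSW26} simplified his proof by a randomized recoloring, and Chen \cite{Che26} obtained a Borel coloring in bounded degree using evolving edge weights. The idea of recoloring with one of the $n+1$ colors missed by the out-neighbors belongs to these works, and a color of least weight is chosen in \cite{Che26}. Our proof of Theorem~\ref{main:functions} should be read as a pmp version of their arguments, in which neither randomness nor changing weights are needed. We have not seen Theorem~\ref{main:wilf} for $\chi_\mu$ elsewhere.

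The fourth theorem is a version of Hoffman's lower bound \cite{Hof70}.

\begin{main}\label{main:hoffman}
If $T\neq0$, then $m(T)<0$ and $\chi^{\ap}_\mu(\G)\geq\bigl\lceil 1-\frac{M(T)}{m(T)}\bigr\rceil$.
\end{main}

For exact measurable colorings this is due to Bachoc, DeCorte, de Oliveira Filho, and Vallentin \cite{BDOV14}. We sum over test functions built from the color classes, a classical device (compare \cite{Nik07,WE13}) that is also used in \cite{HSTo26}. Passing to the limit with one fixed function makes block decompositions, and the induction in \cite{HST26}, unnecessary.

The last theorem is modeled on a criterion of Brouwer and Haemers for perfect matchings \cite{BH05}. Let $m_L$ and $M_L$ be the infimum and supremum of $\ang{Lf,f}$ over unit vectors $f$ with $\int f\dmu=0$.

\begin{main}\label{main:tutte}
Let $\mu$ be nonatomic and let $\G$ be ergodic and $d$-regular. If $2m_L\geq M_L$, then $\G$ satisfies the strict measurable Tutte condition with constant $c=1-\frac{4}{3d}$.
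\end{main}

Nonatomicity is not among the stated hypotheses in \cite{HST26}, but the theorem is false without it (Remark~\ref{rem:atoms}). The proof in \cite{HST26} combines interlacing for a $4\times4$ quotient matrix, Theorem~\ref{main:bip}, a bound on the independence number, and a case analysis. We replace all of these by three test functions. From \cite{BH05,HST26} we keep the idea of dividing components into two groups with no edges between them. Step functions are standard tools for such eigenvalue bounds \cite{Hae95}, and the finite counterparts of our Lemma~\ref{lem:finite} are the toughness bounds of Gu and Haemers \cite{GH22} and Greaves and Zhu \cite{GZ26}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes conventions and collects the standard facts we need. Sections~\ref{sec:bip}--\ref{sec:match} treat bipartiteness, upper bounds, the lower bound, and matchings, and they can be read independently. We do not revisit the results of \cite{HST26} on local-global convergence.

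\section{Preliminaries}\label{sec:prelim}

\subsection{Borel graphs and mass transport}

We write $\cN(A)$ for the set of vertices with a neighbor in $A$, and $\G\rest A$ for the subgraph induced on $A$. That $\G$ is \emph{pmp} means that every partial Borel bijection moving points within their components preserves $\mu$. We use this through the \emph{mass transport principle} (see \cite{KM04}): for Borel $\varphi\colon X^2\to[0,\infty]$,
\begin{equation}\label{eq:mtp}
\int\sum_{y\sim x}\varphi(x,y)\dmu(x)=\int\sum_{y\sim x}\varphi(y,x)\dmu(x).
\end{equation}
Such sums over neighbors are Borel in $x$ by the Luzin--Novikov theorem. If $d$ bounds the degrees, then \eqref{eq:mtp} gives $\mu(\cN(A))\leq d\mu(A)$. Hence every null set lies in an \emph{invariant} null Borel set, that is, one that is a union of components. As in \cite{HST26}, we discard such sets freely, so measurable sets and functions may be taken to be Borel. The graph is \emph{ergodic} if every invariant Borel set is null or conull.

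Colorings are always proper. We have $\chi_\mu(\G)\leq k$ if some conull Borel set has a Borel $k$-coloring. We have $\chi^{\ap}_\mu(\G)\leq k$ if there are Borel sets of measure arbitrarily close to $1$ with Borel $k$-colorings. The graph is \emph{approximately measurably bipartite} if $\chi^{\ap}_\mu(\G)\leq2$. The only coloring theorem we quote is that a Borel graph with degrees at most $d$ has a Borel $(d+1)$-coloring \cite[Proposition~4.6]{KST99}.

\subsection{The adjacency and Laplacian operators}

Integrating $\abs{Tf}^2\leq d\,T(\abs f^2)$ and using \eqref{eq:mtp} gives $\norm T\leq d$. By \eqref{eq:mtp} again, $T$ and $L$ are self-adjoint. They act separately on real and imaginary parts, so we work with real functions only. Recall that $m(T)$ and $M(T)$ are the infimum and supremum of $\ang{Tf,f}$ over unit vectors, and that $\lambda\in\sigma(T)$ if and only if $\inf_{\norm f=1}\norm{(T-\lambda)f}=0$. Since $\abs{\ang{Tf,f}}\leq\ang{T\abs f,\abs f}$, we have $\norm T=M(T)$.

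Let $D$ be multiplication by the degree, so that $L=D-T$. Expanding the square and using \eqref{eq:mtp} gives
\begin{equation}\label{eq:form}
\ang{(D\pm T)f,f}=\frac12\int\sum_{y\sim x}\bigl(f(x)\pm f(y)\bigr)^2\dmu(x).
\end{equation}
Thus $L\geq0$, and $Lf=0$ exactly when $f$ is constant on almost every component. If $\G$ is ergodic, then $\ker L$ consists of the constants. A $d$-regular graph has \emph{spectral gap} if $d$ is isolated in $\sigma(T)$, or equivalently if $0$ is isolated in $\sigma(L)$.

Finally, we use the absolute continuity of the integral: for fixed $f\in L^2(X)$,
\begin{equation}\label{eq:ac}
\norm{f-1_Yf}\to0\quad\text{as }\mu(Y)\to1.
\end{equation}

\section{Bipartiteness}\label{sec:bip}

\begin{proof}[Proof of Theorem~\ref{main:bip}(1)]
Let $\lambda\in\sigma(T)$ and $\eps>0$, and fix a unit vector $f$ with $\norm{(T-\lambda)f}<\eps$. Take a Borel coloring $u\colon Y\to\{-1,1\}$ of a set $Y$, and put $u=0$ off $Y$. On $Y$ we have
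\[
(T+\lambda)(uf)=-u\cdot(T-\lambda)(1_Yf),
\]
and off $Y$ the left side is at most $T\abs f$ in absolute value. Therefore
\[
\norm{(T+\lambda)(uf)}\leq\norm{(T-\lambda)(1_Yf)}+\bigl\lVert 1_{X\setminus Y}\,T\abs f\bigr\rVert.
\]
Let $\mu(Y)\to1$. By \eqref{eq:ac}, the right side tends to $\norm{(T-\lambda)f}<\eps$, while $\norm{uf}\to1$. Hence $-\lambda\in\sigma(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:bip}(2)]
By ergodicity, spectral gap, and the spectral theorem, there is $\gamma>0$ such that $\ang{Lg,g}\geq\gamma\bigl(\norm g^2-(\int g\dmu)^2\bigr)$ for all $g$. Given a unit vector $f$, put
\[
q=\ang{(d+T)f,f},\qquad B=\{x: f(x)f(y)\geq0\text{ for some }y\sim x\}.
\]
The indicator of $\{f>0\}$ is a $2$-coloring of $X\setminus B$. Since $-d\in\sigma(T)$, we can make $q$ arbitrarily small, so it suffices to bound $\mu(B)$ by a constant times $q$.

Each $x\in B$ has a neighbor $y$ with $f(x)^2\leq(f(x)+f(y))^2$. So $\norm{1_Bf}^2\leq2q$ by \eqref{eq:form}. Since $\bigl\lvert\abs{f(x)}-\abs{f(y)}\bigr\rvert\leq\abs{f(x)+f(y)}$, the same identity gives $\ang{L\abs f,\abs f}\leq q$. With $a=\int\abs f\dmu\in[0,1]$, we get
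\[
\bigl\lVert1-\abs f\bigr\rVert^2=2(1-a)\leq2(1-a^2)\leq 2q/\gamma.
\]
Thus $\sqrt{\mu(B)}\leq\norm{1_Bf}+\bigl\lVert1-\abs f\bigr\rVert\leq\sqrt{2q}+\sqrt{2q/\gamma}$.
\end{proof}

\section{Upper bounds on the chromatic number}\label{sec:upper}

Fix $k\geq1$ and a Borel weight $w\colon X\to[0,\infty)$. Given a partial coloring $c$ with values in $\{1,\dots,k\}$, call a color $i$ \emph{cheap} at an uncolored vertex $x$ if
\[
\sum_{y\sim x,\ c(y)=i}w(y)\leq w(x)-1.
\]

\begin{lem}\label{lem:weight}
Suppose that $w$ is integrable and that, for every partial $k$-coloring, every uncolored vertex has a cheap color. Then $\chi_\mu(\G)\leq k$.
\end{lem}

\begin{proof}
Cycling through the classes of a finite Borel coloring, choose independent Borel sets $I_0,I_1,\dots$ such that every vertex lies in infinitely many of them. Start with no vertex colored. At step $t$, let $S_t$ be the set of uncolored vertices in $I_t$. Each $x\in S_t$ takes its least cheap color, and every neighbor of $x$ with that color becomes uncolored. Since $S_t$ is independent, the result is again a Borel partial coloring.

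Consider the integral of $w$ over the colored set. At step $t$ it gains $\int_{S_t}w\dmu$. It loses at most $\int_{S_t}(w-1)\dmu$, by cheapness and by \eqref{eq:mtp} applied to the transport in which each erased vertex $y$ sends $w(y)$ to every vertex that erased it. So the integral grows by at least $\mu(S_t)$, and
\[
\sum_t\mu(S_t)\leq\int w\dmu<\infty.
\]
By the Borel--Cantelli lemma, almost every $x$ lies in only finitely many $S_t$. After the last of these steps $x$ is never uncolored, since otherwise it would belong to $S_t$ the next time that $x\in I_t$. So the color of $x$ is eventually constant, and the limit is a Borel $k$-coloring of a conull set.
\end{proof}

In both applications $w$ is an integrable sum of nonnegative functions, and we discard an invariant null set so that it is finite everywhere.

\subsection{Wilf's theorem}

\begin{proof}[Proof of Theorem~\ref{main:wilf}]
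Let $k=\lfloor M(T)\rfloor+1>\norm T$ and $w=\sum_{j\geq0}k^{-j}T^j1$. The series converges in $L^2(X)$, so $w$ is integrable, and $Tw=k(w-1)$. The neighbors of $x$ therefore have total weight $k(w(x)-1)$. Hence one of the $k$ colors is cheap at $x$, and Lemma~\ref{lem:weight} applies.
\end{proof}

\subsection{Graphs generated by functions}

Given $f_1,\dots,f_n\colon X\to X$, write $x\to y$ if $x\neq y$ and $f_i(x)=y$ for some $i$. In the graph \emph{generated} by these functions, $x\sim y$ means that $x\to y$ or $y\to x$. It has bounded degree when the functions are bounded-to-one.

\begin{proof}[Proof of Theorem~\ref{main:functions}]
Let $(Pg)(x)=\sum_{y\to x}g(y)$. Out-degrees are at most $n$, so \eqref{eq:mtp} gives $\int Pg\dmu\leq n\int g\dmu$ for $g\geq0$. Hence $w=\sum_{j\geq0}(n+1)^{-j}P^j1$ is integrable, and $Pw=(n+1)(w-1)$. Out of $2n+1$ colors, at least $n+1$ appear on no out-neighbor of $x$. The remaining neighbors of $x$ have total weight at most $(n+1)(w(x)-1)$, so one of those colors is cheap at $x$. Now apply Lemma~\ref{lem:weight}.
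\end{proof}

\section{Lower bounds on the chromatic number}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{main:hoffman}]
Let $k=\chi^{\ap}_\mu(\G)$ and fix a unit vector $f$. Given a Borel $k$-coloring of a set $Y$, let $f_i$ equal $f$ on the $i$th color class and $0$ elsewhere, and let $g=\sum_if_i=1_Yf$. The $f_i$ are orthogonal, and $\ang{Tf_i,f_i}=0$ because color classes are independent. Hence
\[
-\ang{Tg,g}=\sum_{i<j}\ang{T(f_i-f_j),f_i-f_j}\geq m(T)\sum_{i<j}\norm{f_i-f_j}^2=(k-1)\,m(T)\norm g^2.
\]
Let $\mu(Y)\to1$, so that $g\to f$ by \eqref{eq:ac}, and then take the supremum over $f$. This gives $M(T)\leq-(k-1)\,m(T)$. Since $M(T)=\norm T>0$, we conclude that $m(T)<0$ and that the integer $k$ is at least $1-M(T)/m(T)$.
\end{proof}

\section{Matchings}\label{sec:match}

For a Borel set $F$, let
\[
e(F)=\ang{L1_F,1_F}=\int_F\abs{\{y\sim x:y\notin F\}}\dmu(x)
\]
be the measure of the set of edges leaving $F$. Our first lemma says that vertices in finite components of $\G\rest(X\setminus A)$ have many neighbors in $A$ on average, which forces $A$ to be large.

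\begin{lem}\label{lem:finite}
Let $\mu$ be nonatomic and let $A$ be Borel. Let $F$ be a Borel union of finite components of $\G\rest(X\setminus A)$ with $\mu(F)>0$, and put $\kappa=e(F)/\mu(F)$. Then
\[
\kappa\geq m_L\qquad\text{and}\qquad\kappa\bigl(\mu(A)+\mu(F)\bigr)\leq M_L\,\mu(A).
\]
\end{lem}

\begin{proof}
Write $a=\mu(A)$ and $b=\mu(F)$. Identify $X$ with a Borel subset of $[0,1]$, and let $p(x)$ be the least point in the component of $x$ in $\G\rest F$. The Borel map $p$ is finite-to-one, so its distribution has no atoms. Hence for some $t$ the set $Y=\{x\in F:p(x)\leq t\}$ has measure $b/2$. The function $f=1_Y-1_{F\setminus Y}$ has mean zero, and no edge joins $Y$ to $F\setminus Y$. So \eqref{eq:form} gives
\[
m_Lb=m_L\norm f^2\leq\ang{Lf,f}=e(F)=\kappa b.
\]

The function $g=a1_F-b1_A$ also has mean zero. Every edge leaving $F$ ends in $A$, so $g$ changes by $a+b$ along it. By \eqref{eq:form},
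\[
(a+b)^2\kappa b\leq\ang{Lg,g}\leq M_L\norm g^2=M_L\,ab(a+b).
\]
Dividing by $b(a+b)$ finishes the proof.
\end{proof}

The second lemma supplies the strictness.

\begin{lem}\label{lem:gap}
If $\mu$ is nonatomic and $\G$ is $d$-regular with $d\geq1$, then $m_L\leq d-1$.
\end{lem}

\begin{proof}
Let $S$ be a Borel set of positive measure and put $F=S\cup\cN(S)$. Every vertex of $F$ has a neighbor in $F$. Testing $L$ on $1_F-\mu(F)$ therefore gives
\[
m_L\,\mu(F)(1-\mu(F))\leq e(F)\leq(d-1)\mu(F).
\]
Divide by $\mu(F)$ and let $\mu(S)\to0$, noting that $\mu(F)\leq(d+1)\mu(S)$.
\end{proof}

\subsection{Tutte's condition}

For a measurable set $A$, let $\cO_A$ be the union of the finite components of odd size in $\G\rest(X\setminus A)$. For $x\in\cO_A$, let $C(x)$ be the component containing $x$. These components are counted by
\[
\nu_A(\cO_A)=\int_{\cO_A}\frac{\dmu(x)}{\abs{C(x)}}.
\]

\begin{defn}[\cite{HST26}]
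The graph $\G$ satisfies the \emph{strict measurable Tutte condition} with constant $c<1$ if $\nu_A(\cO_A)\leq c\mu(A)$ for all measurable $A\sub X$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{main:tutte}]
Since $\ker L$ consists of the constants and $\mu$ is nonatomic, we have $M_L>0$, and so $d\geq1$. The hypothesis and Lemma~\ref{lem:gap} give
\[
0<M_L\leq2m_L\leq2d-2.
\]
In particular, $d\geq2$. Fix $A$, which we may take to be Borel, and let $J\sub\cO_A$ be the union of the components of size one. Apply Lemma~\ref{lem:finite} first to $F=\cO_A$, where $\kappa\geq m_L\geq M_L/2$, and then to $F=J$, where $\kappa=d$. We obtain
\[
\mu(\cO_A)\leq\mu(A)\qquad\text{and}\qquad\mu(J)\leq\Bigl(1-\frac2d\Bigr)\mu(A),
\]
each bound being trivial if the set in question is null. All other odd components have at least three vertices, so
\[
\nu_A(\cO_A)\leq\frac13\,\mu(\cO_A)+\frac23\,\mu(J)\leq\Bigl(1-\frac{4}{3d}\Bigr)\mu(A).\qedhere
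\]
\end{proof}

\begin{remark}\label{rem:atoms}
If $\mu$ has an atom, then an ergodic pmp graph is, up to a null set, a finite connected graph with the uniform measure. No such graph satisfies the strict condition. If the number $n$ of vertices is odd, take $A=\emptyset$. If $n$ is even, deleting a single vertex leaves an odd component, and then $\nu_A(\cO_A)\geq1/n=\mu(A)$. Yet the complete graph on $n\geq2$ vertices has $m_L=M_L=n$. So Theorem~\ref{main:tutte} covers every case in which the statement in \cite{HST26} can hold. The finite theorem of \cite{BH05}, invoked there for atomic measures, gives the condition with $c=1$ when $n$ is even.
\end{remark}

\end{document}
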